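# A short proof that the easy kernel for Point Line Cover is essentially tight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kratsch, Philip and Ray proved that, unless coNP ⊆ NP/poly, no polynomial-time algorithm reduces every instance of Point Line Cover to an equivalent instance with $O(k^{2-\varepsilon})$ points. Their proof counts order types and uses an interactive protocol with an oracle. We give a short elementary proof that needs neither. The main observation is that the output of such an algorithm can be reduced modulo an integer with logarithmically many bits without changing which triples are collinear. We also make the reduction from Vertex Cover explicit and prove it correct by a single averaging step.

## 1. Introduction

An instance $(P,k)$ of **Point Line Cover** consists of a finite set $P$ of points in the plane and a positive integer $k$. The question is whether $\lambda(P)\le k$, where $\lambda(P)$ is the least number of lines that cover $P$. As usual, coordinates are rational and written in binary. Section 5 shows that the result does not depend on this convention.

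Langerman and Morin [9] showed that every instance can be reduced in polynomial time to one with at most $k^2$ points. Answering a question of Lokshtanov, Kratsch, Philip and Ray proved that the exponent is optimal.

**Theorem 1** ([8, Theorem 1]). *Let $\varepsilon>0$. Unless $\mathsf{coNP}\subseteq\mathsf{NP/poly}$, there is no polynomial-time algorithm that reduces every instance $(P,k)$ of Point Line Cover to an equivalent instance with $O(k^{2-\varepsilon})$ points.*

Like [8], we start from the standard lower bound for Vertex Cover. It is the only result we use without proof. Write $\tau(G)$ for the size of a smallest vertex cover of a graph $G$.

In an *oracle communication protocol*, a polynomial-time player holds the input and must decide it. She may talk to a computationally unbounded player who does not see the input. The *cost* is the number of bits she sends.

**Theorem A** (Dell and van Melkebeek [2, Theorem 2, with $d=2$]). *Let $\delta>0$. If an oracle communication protocol of cost $O(n^{2-\delta})$ decides, given an $n$-vertex graph $G$ and an integer $k$, whether $\tau(G)\le k$, then $\mathsf{coNP}\subseteq\mathsf{NP/poly}$.*

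Our proof needs only the one-message case: a polynomial-time algorithm that maps $(G,k)$ to a string of $O(n^{2-\delta})$ bits which determines the answer.

### The known proof

Theorem A is about bits, while Theorem 1 is about points, and a few points can have very long coordinates. This is the main difficulty.

The proof in [8] first reduces Vertex Cover to Point Line Cover. It then bounds the number of order types of $m$ points by $m^{O(m)}$. Finally, the oracle enumerates the order types and finds that of the instance by interactive binary search.

The 2013 version of [8] handles order types using results of Goodman–Pollack, Goodman–Pollack–Sturmfels and Grigor'ev–Vorobjov. The journal version, which is the simplest earlier proof we know of, builds on a bound of Alon [1]. Both versions rest on real algebraic geometry. The same approach appears in the textbook [3] and is reused in [5].

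### What is new

The theorem is that of [8]. We also keep their idea of doubling each vertex and representing vertices and edges by a generic configuration. The new parts are the following three arguments.

| Step | In [8] | Here |
|---|---|---|
| Generic configuration | Greedy search in a grid, then point–line duality | The explicit lines $y=ix-B^i$ (Lemma 1) |
| Correctness of the reduction | Extremal solutions and several exchange arguments | One expectation (Lemma 2) |
| From points to bits | Counting and enumerating order types, then an interactive protocol | Coordinates modulo a small integer (Lemma 3) |

The last step is the main simplification. It avoids the problem of encoding order types compactly because it records only collinearity, and because its output length may depend logarithmically on the length of the coordinates.

Reducing modulo a well-chosen number is a classical device. It is used in hashing [4], in compressing Subset Sum and weighted problems [6, 7], and in transferring incidences to finite fields [12]. To our knowledge it has not been applied to Theorem 1 before.

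Sections 2–4 contain the whole proof.

## 2. From graphs to points

Let $N\ge2$ and $B=N^2$. For $i=1,\dots,N$, call the line
$$\ell_i:\quad y=ix-B^i$$
*special*. For $i<j$, the lines $\ell_i$ and $\ell_j$ meet at
$$p_{ij}=\left(\frac{B^j-B^i}{j-i},\ \frac{iB^j-jB^i}{j-i}\right).$$
These coordinates have $O(N\log N)$ bits and can be computed in time polynomial in $N$.

**Lemma 1.**

*(a) No point lies on three special lines. In particular, the points $p_{ij}$ are distinct.*

*(b) A non-special line contains at most two of the points $p_{ij}$.*

*Proof.* (a) For fixed $(x,y)$, the function $t\mapsto B^t-xt+y$ is strictly convex, so it has at most two zeros.

(b) Suppose a non-special line contains three distinct points $p_{ab},p_{cd},p_{ef}$, where $a<b$, $c<d$ and $e<f$. If two of them shared an index $i$, the line would be $\ell_i$. So the six indices are distinct, and we may assume $a<c<e$. Collinearity means that
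$$D=\det\begin{pmatrix}
B^b-B^a & aB^b-bB^a & b-a\\
B^d-B^c & cB^d-dB^c & d-c\\
B^f-B^e & eB^f-fB^e & f-e
\end{pmatrix}$$
is zero.

Expand along the last column. The cofactors of $b-a$ and $d-c$ are divisible by $B^{c+e}$ and $B^{a+e}$ respectively, so both are divisible by $B^{a+c+1}$. The cofactor of $f-e$ is $B^{a+c}$ times
$$\det\begin{pmatrix}B^{b-a}-1 & aB^{b-a}-b\\ B^{d-c}-1 & cB^{d-c}-d\end{pmatrix}\equiv d-b \pmod B.$$
Hence $D/B^{a+c}\equiv(f-e)(d-b)\pmod B$. Since $0<|(f-e)(d-b)|<N^2=B$, we get $D\ne0$, a contradiction. ∎

**Lemma 2.** *Given a graph $G$, one can compute in polynomial time a point set $P$ with $\lambda(P)=2\tau(G)$.*

*Proof.* Let the vertices be $1,\dots,n$, and take $N=2n$. Give each vertex $v$ the two lines $\ell_{2v-1}$ and $\ell_{2v}$. For each edge $uv$, put into $P$ the four points where a line of $u$ meets a line of $v$. The lines of the vertices in any vertex cover together cover $P$, so $\lambda(P)\le2\tau(G)$.

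Conversely, let $\mathcal C$ be a cover of $P$ by $s$ special lines and $t$ non-special lines. For each vertex, choose one of its two lines uniformly and independently at random. For each edge $uv$, choose the point where the chosen lines of $u$ and $v$ meet. Let $X$ consist of

- every vertex whose chosen line belongs to $\mathcal C$, and
- one endpoint of every edge whose chosen point lies on a non-special line of $\mathcal C$.

The chosen point of an edge $uv$ lies on some line of $\mathcal C$. By Lemma 1(a), this line is either non-special or the chosen line of $u$ or $v$. So $X$ is always a vertex cover.

Each special line is chosen with probability $1/2$, and each point of $P$ with probability $1/4$. By Lemma 1(b), the non-special lines of $\mathcal C$ contain at most $2t$ points of $P$. Therefore
$$\tau(G)\le \mathbb E|X|\le \frac s2+\frac{2t}{4}=\frac{|\mathcal C|}{2}.$$
This gives $\lambda(P)\ge2\tau(G)$. ∎

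## 3. From points to bits

**Lemma 3.** *Given a set $Q$ of $m$ rational points, written with $L\ge2$ bits in total, one can compute in time polynomial in $L$ a string of $O((m+1)\log L)$ bits that determines $\lambda(Q)$.*

*Proof.* A set of points lies on a line exactly when all its triples are collinear. So it suffices for the string to determine which triples of $Q$ are collinear.

Multiply all coordinates by the product of their denominators. This preserves collinearity and gives integer points $(x_1,y_1),\dots,(x_m,y_m)$ whose coordinates have $O(L)$ bits. A triple $T=\{h<i<j\}$ is collinear exactly when
$$d_T=(x_i-x_h)(y_j-y_h)-(x_j-x_h)(y_i-y_h)$$
is zero. Let
$$\Delta=\prod_{T:\ d_T\neq0}|d_T|,$$
where an empty product is $1$. This integer has $O(m^3L+1)=O(L^4)$ bits and can be computed in polynomial time.

**Let $q$ be the least positive integer that does not divide $\Delta$. Output $q$ and the $2m$ integer coordinates modulo $q$.**

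Every nonzero $d_T$ divides $\Delta$, so it is not a multiple of $q$. Thus
$$d_T=0\iff d_T\equiv0\pmod q,$$
and the condition on the right can be evaluated from the output.

It remains to show that $q$ is small. This is a Chebyshev-type estimate, and we include the classical Gelfond–Schnirelman argument for it (see [10]). Put $r=\lfloor q/2\rfloor-1\ge0$. The integral
$$I=\int_0^1 z^r(1-z)^r\,dz$$
satisfies $0<I\le4^{-r}$. Expanding the integrand shows that $I$ is an integer combination of $1,\frac12,\dots,\frac1{2r+1}$. These denominators are all less than $q$, so they divide $\Delta$. Hence $\Delta I$ is a positive integer, and so $\Delta\ge4^r$. It follows that
$$q\le2r+3\le\log_2\Delta+3=O(L^4).$$
So $q$ can be found by trial division in polynomial time, and each of the $2m+1$ output numbers has $O(\log L)$ bits. ∎

## 4. Proof of Theorem 1

Suppose that such an algorithm exists. We may assume $\varepsilon<1$. Let $(G,k)$ be an instance of Vertex Cover with $n$ vertices. We may assume $1\le k\le n$, since otherwise the instance is trivial.

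Compute $P$ by Lemma 2 and run the algorithm on $(P,2k)$. This gives an instance $(Q,k')$ with $m=O(n^{2-\varepsilon})$ points. Since $\lambda(Q)\le m$, we have
$$\tau(G)\le k\iff\lambda(P)\le2k\iff\lambda(Q)\le\min(k',m).$$

The set $Q$ was written down in time polynomial in $n$, so its bit length $L$ is at most $n^{O(1)}$. Apply Lemma 3 to $Q$ and append the number $\min(k',m)$. In polynomial time we have produced a string of
$$O(n^{2-\varepsilon}\log n)=O(n^{2-\varepsilon/2})$$
bits that determines whether $\tau(G)\le k$. By Theorem A, $\mathsf{coNP}\subseteq\mathsf{NP/poly}$. ∎

## 5. Two complements

Neither of the following is needed for the proof above.

### Other representations of points

The protocol of [8] accesses the reduced point set only through orientation tests, so it would also apply to non-rational coordinates. We show that this generality also has an elementary proof.

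**Proposition.** *Theorem 1 remains true if the algorithm may output real points, in any representation from which the number of points and the collinear triples can be computed in polynomial time.*

The proof combines the binary search of [8] with the linear algebra argument of Rónyai, Babai and Ganapathy [11].

*Proof.* Regard each $d_T$ as a quadratic polynomial in the $2m$ coordinates. The *pattern* of a configuration $z\in\mathbb R^{2m}$ is the set $\{T:d_T(z)\ne0\}$.

List the distinct patterns $S_1,\dots,S_M$ in order of nondecreasing size, and let $z_j$ have pattern $S_j$. Put $f_i=\prod_{T\in S_i}d_T$. Then $f_i(z_j)\ne0$ exactly when $S_i\subseteq S_j$, which holds for $j=i$ and fails for $j<i$. So the matrix $(f_i(z_j))$ is triangular with nonzero diagonal, and the $f_i$ are linearly independent. They have $2m$ variables and degree at most $m^3$, so $M\le(m^3+1)^{2m}$.

The first player now computes $(Q,k')$ as in Section 4, computes the pattern of $Q$, and sends $m$. The second player finds this pattern by binary search in the lexicographically sorted list of patterns. In each round he sends a pattern, and she says whether hers is smaller, equal or larger. He then returns $\lambda(Q)$, which the pattern determines, and she compares it with $k'$.

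The cost is $O(\log n+\log M)=O(n^{2-\varepsilon}\log n)$, so Theorem A applies. ∎

### A smaller encoding

The conclusion of [8] notes that an instance can be encoded in $O(k^4\log k)$ bits, and expects the correct bound to be $\tilde O(k^2)$. Lemma 3 gives some progress on this.

Let $k\ge2$, and let the input have $L$ bits. The reduction to $k^2$ points only deletes points, so Lemma 3 gives a polynomial-time encoding with $O(k^2\log L)$ bits. This is $O(k^2\log k)$ whenever $L\le k^{O(1)}$.

If $L\ge k^k$, we can instead solve the instance in polynomial time, by trying all $k^{O(k)}$ sets of at most $k$ lines spanned by the remaining points. Otherwise $\log L\le k\log k$. So every rational instance can be compressed in polynomial time to $O(k^3\log k)$ bits. The resulting string determines the answer, but it is not itself an instance of Point Line Cover.
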